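\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\reff}[1]{(\ref{#1})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Maximal amplification of magnetic seed fields by gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest factor by which weak cosmological gravitational waves can amplify an electromagnetic test field. The result holds to all orders in the interaction, for every seed, at all times and for any magnitude of the conductivity. The factor is $S+\sqrt{1+S^2}$, where for isotropic waves $S=\int\sqrt{\Omega_{\rm GW}/2}\,d\ln a$, taken over the poorly conducting epochs. Its relative error vanishes with the wave amplitude, uniformly in time, and it is attained in the absence of currents. We also show that a circularly polarized wave of constant amplitude acts as a dynamo, so the bound depends on the expansion of the Universe.
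\end{abstract}

\maketitle

\section{Introduction}

In Refs.\ \cite{B05,B07}, Betschart \emph{et al.}\ studied a homogeneous magnetic seed interacting with gravitational waves, a mechanism proposed in \cite{TDM}. Working at second order and neglecting currents, they concluded that the adiabatically rescaled field $a^2B$ saturates, for dust and radiation alike, after growing by the factor
\be
1+\frac1{10}\left(\frac{\lambda_B}{\lambda_H}\right)^2_i\left(\frac{\sigma}{H}\right)_i . \label{old}
\ee
Here $\sigma$ is the shear, $\lambda_B/\lambda_H$ is the scale of the field in Hubble units, and $i$ denotes the initial time. Their treatment of the electric field was disputed in \cite{T07}, and a non-zero electric curl was later found in \cite{MDO}. Divergent resonances were reported in \cite{T11}. On the other hand, Fenu and Durrer \cite{FD}, who neglected the source term inside the horizon, found at most logarithmic growth, and magnetohydrodynamic calculations \cite{KTS} gave a negligible effect.

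All of these studies keep only the term bilinear in the seed and the wave. This approximation is uncontrolled once the generated field is comparable to the seed \cite{KTS}. It also misses exponential instabilities of higher order, such as the parametric resonance of \cite{BDGL}. It therefore cannot tell how large the amplification may become.

Here we answer this question without truncating Maxwell's equations. The main result is the bound \reff{main}, which we also show to be optimal. As in \cite{B05,B07}, the electromagnetic field is a test field on a prescribed spacetime.

\section{The issue of higher orders}\label{sec:setup}

\subsection{Exact equations}

In coordinates comoving with an irrotational fluid, the metric reads $ds^2=a^2(-\alpha^2d\eta^2+\gamma_{il}dx^idx^l)$. Let $D^i$ and $B^i$ be the electric and magnetic fields measured by the fluid, multiplied by $a^3\sqrt\gamma$. For a neutral medium of Ohmic conductivity $\varsigma$, Maxwell's equations take the flat-space form \cite{Pl}
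\be
B'=-\cC MD,\qquad D'=\cC MB-\kappa D, \label{max}
\ee
with $D$ and $B$ divergence-free. A prime denotes $\partial_\eta$, $\cC$ is the flat curl, $M_{il}=\alpha\gamma_{il}/\sqrt\gamma$ and $\kappa=a\alpha\varsigma$. With $G=D+iB$ we have
\be
G'=-i\cC MG-\kappa D. \label{G}
\ee

We work in a periodic box of arbitrary size. We write $\ip{F}{G}$ for the box average of $\bar F\cdot G$, and $\|G\|^2=\ip GG$. The quantity $\cE=\ip{G}{MG}$ is the average of $2\alpha\sqrt\gamma\,a^4$ times the electromagnetic energy density. The amplification is
\be
A(\eta)=[\cE(\eta)/\cE(\eta_0)]^{1/2}.
\ee
For a magnetic seed, $A$ bounds the growth of $a^2$ times the rms magnetic field. Since $\cC$ is self-adjoint,
\be
\cE'=\ip{G}{M'G}-2\ip{D}{\kappa MD}, \label{energy}
\ee
and consequently
\be
A\le\exp\int\tfrac12\max_{\mathbf x}|M^{-1/2}M'M^{-1/2}|\,d\eta . \label{gron}
\ee
This is the analogue of Backus' bound in dynamo theory \cite{Ba}. For pure tensor modes the exponent is the time integral of the largest principal shear, in modulus. It grows by an amount of order $\sqrt{\Omega_{\rm GW}}$ per e-fold, however small the wave amplitude may be.

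\subsection{A gravitational wave dynamo}

Exponential growth can indeed occur. Take constant $\kappa>0$ and $M=e^{2h}$, with $h_{xx}=-h_{yy}=\ep\cos\theta$, $h_{xy}=\ep\sin\theta$, $\theta=k(z-\eta)$ and constant $\ep,k>0$. Consider transverse fields depending on $z$ and $\eta$, and let $b=B_x+iB_y$. Then $\cC$ acts as $i\partial_z$, and $Mb=b\cosh2\ep+e^{i\theta}\bar b\sinh2\ep$. As for light in a helical medium \cite{dV}, the ansatz
\be
b=b_1e^{iqz+p\eta}+\bar b_2\,e^{i\theta-iqz+\bar p\eta},
\ee
with the same form for $d=D_x+iD_y$, closes exactly. Equation \reff{max} becomes
\be
p_lb_l=q_l(Md)_l,\qquad \pi_ld_l=-q_l(Mb)_l\qquad(l=1,2),
\ee
where $p_1=p$, $p_2=p+ik$, $\pi_l=p_l+\kappa$, $q_1=q$ and $q_2=k-q$. Here $M$ is the $2\times2$ matrix with diagonal entries $\cosh2\ep$ and off-diagonal entries $\sinh2\ep$. With $u=\sinh^22\ep$, the determinant vanishes if
\begin{multline}
p_1\pi_1p_2\pi_2+(1+u)(q_1^2p_2\pi_2+q_2^2p_1\pi_1)\\
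+uq_1q_2(\pi_1p_2+p_1\pi_2)+q_1^2q_2^2=0 .
\end{multline}
At $p=q=0$ the left side is zero, with derivatives $\kappa k(i\kappa+uk)$ in $p$ and $i\kappa uk^2$ in $q$. The implicit function theorem gives a root with
\be
\mathrm{Re}\,p=-\frac{\kappa ku}{\kappa^2+k^2u^2}\,q+O(q^2). \label{dyn}
\ee
Modes with small negative $q$ thus grow exponentially, for every amplitude and every finite positive conductivity. This is a gravitational counterpart of the $\alpha$ effect of helical fluid waves \cite{Mo}, and it is invisible at the order kept in \cite{B05,B07}. The example ignores the expansion caused by the energy of the wave, to which we now turn.

\subsection{Assumptions and main result}

Let $\cH=a'/a$, $N=\ln(a/a_0)$ and $\ep=\ep_0a_0/a$. We write $M=1+m$, with
\be
m=2\ep\sum_jT_je^{i\theta_j}+r,\qquad \theta_j=k_j\cdot\mathbf x-\omega_j\eta . \label{m}
\ee
The sum is real and has any finite number of distinct phases, with $\omega_j=\pm|k_j|\ne0$. The $T_j$ are constant, symmetric, trace-free and transverse to $k_j$. Put $k=\min|k_j|$, and define $\|r\|_*=\sum_p(1+|p|/k)|\hat r(p)|$ from the Fourier coefficients of $r$. We assume that for $\eta\ge\eta_0$ and some constant $K$:

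(i) $k\ep/K\le\cH\le k$;

(ii) $k\|r\|_*+\max_{\mathbf x}|r'|\le K\ep\cH$;

(iii) $\kappa\geq0$ depends only on time, and every e-fold can be divided into at most $K$ intervals on each of which $\sup\kappa\le K\inf\kappa$.

Condition (i) says that the waves are inside the horizon and that $\Omega_{\rm GW}$ is bounded, as the Friedmann equation requires. The super-horizon stage is added in section \ref{sec:scales}. Condition (ii) accommodates the corrections of relative size $\cH/k$ in the linear dust and radiation solutions. By (i) it also accommodates nonlinear terms of size $\ep^2$, such as those in $\gamma=e^{2h}$. Condition (iii) allows $\kappa=0$, arbitrarily large $\kappa$, and sudden jumps at reheating.

To leading order, the shear multiplied by $a$ is $\Sigma=\sum_j\sigma_je^{i\theta_j}$, with $\sigma_j=-i\omega_j\ep T_j$. The density parameter of the waves is $\Omega_{\rm GW}=\sum_j\mathrm{tr}\,\sigma_j^\dagger\sigma_j/(3\cH^2)$. In terms of the directions $n_j=k_j/\omega_j$, define the Hermitian matrix
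\be
\cS=\tfrac14\sum_j(\mathrm{tr}\,\sigma_j^\dagger\sigma_j)\,(1-n_jn_j^T-i\,n_j\times). \label{Smat}
\ee
Let $s^2$ be its largest eigenvalue and $g=s^2/\mathrm{tr}\,\cS$. The constant $g$ lies between $1/3$ (isotropic waves) and $1$ (a single beam), and $s^2=\frac32g\,\Omega_{\rm GW}\cH^2$. Finally, let
\be
S=\int_0^N\chi\,\sqrt{\tfrac32\,g\,\Omega_{\rm GW}}\;dN, \label{S}
\ee
where $\chi=1$ when $\kappa<k\ep^{4/5}$ and $\chi=0$ otherwise.

\emph{Under (i)--(iii) and for sufficiently small $\ep_0$, every solution of Eq.\ \reff{max} obeys}
\be
A\le\big(1+C\ep_0^{1/5}\big)\big(S+\sqrt{1+S^2}\,\big) \label{main}
\ee
\emph{at all times $\eta\ge\eta_0$. If $\kappa=0$, then for each $\eta$ there is a seed with $A\ge(1-C\ep_0)(S+\sqrt{1+S^2})$. If $\kappa\ge k$ throughout, then $A\le1+C\ep_0$.}

Here and below, the constants $C$ and the required smallness of $\ep_0$ depend only on $K$, the $T_j$ and the $k_j/k$. They do not depend on the seed, the elapsed time, the size of the box or the magnitude of $\kappa$. Note that $S$ may be arbitrarily large.

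In the derivation we set $k=1$. The fields are taken to be smooth, and general seeds follow by approximation. We first work on one interval $I$ of condition (iii), and let $\delta$ be the value of $\ep^{1/5}$ at its beginning. The assumptions give
\be
\|m\|_*\le C\ep,\quad |m'-2\Sigma|\le C\ep\cH,\quad \int_I(\ep+\cH)\,d\eta\le C. \label{basic}
\ee
We call a term \emph{negligible} if its integral from the beginning of $I$ to any $\eta\in I$ is at most $C\delta\sup\|G\|^2$ in modulus, the supremum being over the range of integration. Terms bounded by $C\delta(\ep+\cH)\|G\|^2$ are negligible. So are time derivatives of quantities bounded by $C\delta\|G\|^2$.

\section{The issue of the resonance}\label{sec:res}

\subsection{Strength of the coupling}

In Fourier space $\cC=iq\times$. Let $\Pi_\tau(q)$ project onto its eigenvector with eigenvalue $\nu=\tau|q|$, $\tau=\pm1$, and let $\Pi=\Pi_++\Pi_-$. The wave $j$ couples $(q,\nu)$ to $(\tilde q,\tilde\nu)$, where $\tilde q=q+k_j$, with frequency mismatch $\Delta=\tilde\nu-\nu-\omega_j$. We claim that, for $q,\tilde q\neq0$,
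\be
|\Pi_{\tilde\tau}(\tilde q)\,\sigma_j\Pi_\tau(q)|\le|\sigma_j||\Delta|
\left[\frac1{|k_j|}+\frac1{\min(|q|,|\tilde q|)}\right]. \label{null}
\ee
This is a quantitative form of the known absence of wave--wave resonances at this order \cite{Gi,CCG}.

To prove it, take the $z$ axis along $n_j$. Put $\mu=q_z/\nu$, $\tilde\mu=\tilde q_z/\tilde\nu$ and $e_\pm=(\hat x\pm i\hat y)/\sqrt2$. The unit eigenvector belonging to $(q,\nu)$ has components of modulus $(1\pm\mu)/2$ along $e_\pm$. Being transverse and trace-free, $\sigma_j$ has the form
\be
\sigma_j=c_+e_+e_-^\dagger+c_-e_-e_+^\dagger . \label{TT}
\ee
The left side of \reff{null} is therefore at most $|\sigma_j|[(1-\mu)+(1-\tilde\mu)]/2$. Squaring $\tilde q=q+k_j$ and $q=\tilde q-k_j$ gives
\begin{align}
\Delta\,(\nu+\tilde\nu+\omega_j)&=-2\omega_j\nu\,(1-\mu),\nonumber\\
\Delta\,(\nu+\tilde\nu-\omega_j)&=-2\omega_j\tilde\nu\,(1-\tilde\mu).
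\end{align}
Since $|\nu|$ and $|\tilde\nu|$ differ by at most $|k_j|$, we obtain $1-\mu\le|\Delta|(|k_j|^{-1}+|q|^{-1})$, and likewise for $\tilde\mu$. This proves \reff{null}.

The estimate degenerates only at small wavenumbers. We therefore split $G=X+Y$, where $X$ contains the modes with $|q|<\delta$, and put $x=\|X\|$, $y=\|Y\|$. Projecting Eq.\ \reff{G} gives $(x^2)'\le2\delta x\|mG\|$, so that for any conductivity
\be
x'\le C\delta\ep\|G\|. \label{soft}
\ee
For small $\delta$ we have $\ip{X}{\Sigma X}=0$, and Eq.\ \reff{energy} yields
\be
\cE'\le4\,\mathrm{Re}\ip{Y}{\Sigma X}+2\ip{Y}{\Sigma Y}+C\ep\cH\|G\|^2. \label{split}
\ee
In the rest of this section we suppose that $\chi=1$ throughout $I$, so that $\kappa\le\delta^4$.

\subsection{Coupling to the large-scale field}

Let $R_j=e_+e_+^\dagger$ in the frame adapted to the wave $j$. By Eq.\ \reff{TT}, $\sigma_j^\dagger R_j\sigma_j=|c_+|^2e_-e_-^\dagger$. The complex conjugate wave has the same $n_j$ and contributes $|c_-|^2e_-e_-^\dagger$. Hence $\sum_j\sigma_j^\dagger R_j\sigma_j=\cS$.

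The fields $e^{i\theta_j}R_j\sigma_jX$ are mutually orthogonal. For different wavevectors their spectra are disjoint when $\delta$ is small, and for equal wavevectors with opposite frequencies the $R_j$ are orthogonal. Their sum thus has norm $\ip{X}{\cS X}^{1/2}\le sx$.

The rest of $\Sigma X$ consists of the fields $Z_j=e^{i\theta_j}(1-R_j)\sigma_jX$. They satisfy $\ip{Y}{Z_j}=\ip{G}{Z_j}$ and $\|\cC Z_j+\omega_jZ_j\|\le C\delta\ep x$. Using Eq.\ \reff{G} and $\|X'\|\le C\delta\|G\|$, we find
\be
\ip{G}{Z_j}'=-2i\omega_j\ip{G}{Z_j}+O(\delta\ep+\ep\cH)\|G\|^2 .
\ee
Solving for $\ip{G}{Z_j}$ shows that it is negligible. The first term in \reff{split} is therefore at most $4sxy$, up to negligible terms.

\subsection{Coupling between propagating modes}

We next show that $\ip{Y}{\Sigma Y}$ is negligible, by constructing an approximate primitive. This is the normal form method \cite{Sh}, applied to the energy as in \cite{HITW}. The difficulty is that the perturbation $\cC m$ in Eq.\ \reff{G} is unbounded, while we need estimates that are uniform in the wavelength of the seed.

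Fix $j$ and let $\phi(\Delta)=\Delta/(\Delta^2+\delta^4)$, so that $|\phi|\le\delta^{-2}$ and $|d\phi/d\Delta|\le\delta^{-4}$. Define
\be
w(q)=-2i\sum_{\tau,\tilde\tau}\phi(\Delta)\,\Pi_{\tilde\tau}(\tilde q)\,\sigma_j\Pi_\tau(q)
\ee
if $|q|,|\tilde q|\ge\delta$, and $w=0$ otherwise. The operator $\cW=e^{i\theta_j}w(-i\nabla)$ has norm at most $C\ep\delta^{-2}$.

Consider the derivative of $\ip{G}{\cW G}$. The free evolution and the phase $\theta_j$ multiply each term by $i\Delta$. This reproduces $2\ip{Y}{e^{i\theta_j}\sigma_jY}$, except for a factor $\Delta\phi$ in each term. Since $|\Delta|(1-\Delta\phi)\le\delta^2$, Eq.\ \reff{null} bounds the difference by $C\delta\ep\|G\|^2$. The terms due to $\kappa$ and to $\sigma_j'=-\cH\sigma_j$ are bounded by $C(\kappa+\cH)\ep\delta^{-2}\|G\|^2$. Up to negligible terms, then,
\begin{multline}
\ip{G}{\cW G}'=2\ip{Y}{e^{i\theta_j}\sigma_jY}\\
+i\ip{G}{(m\cC\cW-\cW\cC m)G}. \label{W}
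\end{multline}
The left side is negligible. It remains to treat the last term.

For this we expand $w$ at large $|q|$, with $n=q/|q|$. The terms with $\tilde\tau\ne\tau$ have $|\phi|\le C/|q|$. For $\tilde\tau=\tau$ we have $\Delta=\tau n\cdot k_j-\omega_j+O(1/|q|)$ and $\Pi_\tau(\tilde q)=\Pi_\tau(q)+O(1/|q|)$. Moreover, $\Pi_\tau\sigma_j\Pi_\tau=-\frac12(n\cdot\sigma_jn)\Pi_\tau$. The leading part of $w$ is thus $\sum_\tau f_\tau\Pi_\tau$, where
\be
f_\tau=i\,\phi(\tau n\cdot k_j-\omega_j)\;n\cdot\sigma_jn .
\ee
We multiply $f_\tau$ by a fixed smooth function equal to $0$ for $|q|\le1$ and to $1$ for $|q|\ge2$. Let $\cC^{-1}=iq\times/|q|^2$, so that $2\Pi_\tau=\Pi+\tau|q|\cC^{-1}$. On divergence-free fields,
\be
w=f_e+f_o\,\cC^{-1}+w_1,
\ee
with the scalars $f_e=(f_++f_-)/2$ and $f_o=|q|(f_+-f_-)/2$. The expansion and the bounds on $\phi$ give, for all $q$,
\begin{gather}
|f_e|+|f_o|/|q|\le C\ep\delta^{-2},\nonumber\\
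(1+|q|)(|w_1|+|\nabla f_e|)+|\nabla f_o|\le C\ep\delta^{-4}. \label{sym}
\end{gather}
We split $\cW=\cW_e+\cW_o+\cW_1$ accordingly. Any contribution bounded by $C\ep^2\delta^{-4}\|G\|^2$ is negligible, because $\ep\le\delta^5$.

For $\cW_1$ such a bound is immediate, since by \reff{sym} both $\cC\cW_1$ and $\cW_1\cC$ have norm at most $C\ep\delta^{-4}$.

For $\cW_o$ we use $\cC\cW_oG=e^{i\theta_j}f_oG+ik_j\times\cW_oG$ and $\cW_o\cC=e^{i\theta_j}f_o\Pi$. Its contribution to \reff{W} is $i$ times
\begin{multline}
\ip{G}{m(ik_j\times\cW_oG)}+\ip{G}{e^{i\theta_j}[m,f_o]G}\\
+\ip{G}{e^{i\theta_j}f_o(1-\Pi)mG}.
\end{multline}
The first term is bounded directly. In the second, the commutator has norm at most $\|m\|_*\sup|\nabla f_o|$. In the third, $1-\Pi$ projects along $q$, while $\hat G(\tilde q)$ is orthogonal to $\tilde q$. This supplies a factor $|k_j|/|q|$, which compensates for the growth of $f_o$. All three terms are negligible.

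The contribution of $\cW_e$ need not be small at each instant. We add to it the negligible term $\ip{mG}{\cW_eG}'$. The parts of this derivative due to $\kappa$, $m'$ and $\cW_e'$ are bounded by $C\ep^2\delta^{-2}\|G\|^2$. The remaining part is $i\ip{G}{(M\cC m\cW_e-m\cW_e\cC M)G}$, and we have the identity
\begin{multline}
m\cC\cW_e-\cW_e\cC m+M\cC m\cW_e-m\cW_e\cC M\\
=M[\cC,\cW_e]M-[\cC,\cW_e]+M\cC[m,\cW_e].
\end{multline}
Since $[\cC,\cW_e]=ik_j\times\cW_e$, the first two terms on the right together have norm at most $C\ep^2\delta^{-2}$. For the third we use
\be
|q+p+k_j|\,|f_e(q+p)-f_e(q)|\le C(1+|p|)\,\ep\delta^{-4}.
\ee
This follows from \reff{sym} directly if $|q|\le2|p|$, and by the mean value theorem otherwise. Summing against $|\hat m(p)|$ gives $\|\cC[m,\cW_e]\|\le C\ep^2\delta^{-4}$.

The last term of \reff{W} is thus negligible. Summing over $j$, so is $\ip{Y}{\Sigma Y}$. We now integrate \reff{split} from the beginning $\eta_I$ of the interval. With $dS=s\,d\eta$ and $|\cE-\|G\|^2|\le C\ep\|G\|^2$, we arrive at
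\be
\|G\|^2\Big|_{\eta_I}^{\eta}\le4\int_{\eta_I}^\eta xy\,dS+C\delta\sup\|G\|^2 . \label{step}
\ee

\section{Currents and saturation}

Suppose now that $\kappa_I=\inf_I\kappa>0$. Let $P$ project onto the wavenumbers below $Q=(1+\kappa_I)^{1/2}$, and put $B_<=PB$, $B_>=B-B_<$ and $Z=B+B_<$. Then
\be
\ip{G}{m'G}=\ip{D}{m'D}+\ip{B_<}{m'B_<}+\ip{B_>}{m'Z}.
\ee
The first term is at most $C\ep\|D\|\|G\|$. Faraday's law gives $\|B_<'\|\le CQ\|D\|$, so the second term differs from $\ip{B_<}{mB_<}'$ by at most $C\ep Q\|D\|\|G\|$.

In the third term we replace $m'$ by $2\Sigma$, using \reff{basic}. Let $V=\cC^{-1}(1-P)D$, which obeys $\|V\|\le\|D\|/Q$ and $\|\nabla V\|\le\|D\|$. Amp\`ere's law reads $B_>=V'+\kappa V-(1-P)\Pi mB$. Together with $Z'=-\cC(1+P)MD$, this gives
\begin{multline}
\ip{B_>}{\Sigma Z}=\ip{V}{\Sigma Z}'+\ip{V}{(\kappa\Sigma-\Sigma')Z}\\
+\ip{\cC\Sigma V}{(1+P)MD}+O(\ep^2)\|G\|^2 .
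\end{multline}
As $\kappa\le KQ^2$, the second and third terms on the right are bounded by $C\ep Q\|D\|\|G\|$.

Let $W=\ip{B_<}{mB_<}+2\ip{V}{\Sigma Z}$, so that $|W|\le C\ep\|G\|^2$. Keeping the Ohmic term in \reff{energy}, we obtain
\begin{align}
(\cE-W)'&\le-\kappa_I\|D\|^2+C\ep Q\|D\|\|G\|\nonumber\\
&\qquad+C\ep(\ep+\cH)\|G\|^2\nonumber\\
&\le C\ep\,(\ep+\ep/\kappa_I+\cH)\|G\|^2 .
\end{align}
Integration yields
\be
\|G\|^2\Big|_{\eta_I}^{\eta}\le C\delta^5(1+1/\kappa_I)\sup\|G\|^2 . \label{good}
\ee

This has two consequences. First, if $\chi=0$ somewhere in $I$, then $\kappa_I\ge\delta^4/C$ by (iii), and \reff{good} implies \reff{step}. Hence \reff{step} holds on every interval. Second, if $\kappa\ge1$ throughout, we may sum \reff{good} over all intervals. Since $\sum_I\delta^5\le C\ep_0$, we get $A\le1+C\ep_0$, which is the last part of the main result.

\section{Scales and amplification}\label{sec:scales}

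\subsection{The upper bound}

Let $F(S)=S+\sqrt{1+S^2}$ and $\delta_0=\ep_0^{1/5}$, and normalize $\|G(\eta_0)\|=1$. Suppose that $\|G\|\le2F(S)$ on $[\eta_0,\eta_1]$. By (i) we have $S\le CN$, whereas $\delta$ decreases like $e^{-N/5}$. The errors in \reff{step} therefore have a convergent sum, and
\be
x^2+y^2\le1+C\delta_0+4\int_{\eta_0}^\eta xy\,dS \label{sum}
\ee
with $C$ independent of $\eta_1$.

For the same reason, \reff{soft} shows that the total increase of $x$ is at most $C\delta_0$. Between intervals the cut-off $\delta$ is lowered, so $x$ can only jump downwards. The non-increasing function $\bar x(\eta)=\sup_{[\eta,\eta_1]}x$ thus satisfies $x\le\bar x\le x+C\delta_0$ and $\bar x\le1+C\delta_0$.

Let $U^2$ be the right side of \reff{sum}, with $C$ enlarged so that $\bar x^2+y^2\le U^2$. Then
\be
(U^2)'\le4\bar x\sqrt{U^2-\bar x^2}\;S'. \label{U}
\ee
Since $\bar x$ does not increase and $U$ does not decrease, the constant $\xi=\sup_\eta\min(\bar x,U/\sqrt2)$ lies between $\bar x$ and $U/\sqrt2$ at all times. It also obeys $\xi\le U_0\equiv U(\eta_0)$. The function $t\mapsto t\sqrt{U^2-t^2}$ increases up to $t=U/\sqrt2$ and decreases thereafter, so we may replace $\bar x$ by $\xi$ in \reff{U}. Integrating,
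\be
U^2\le\xi^2+\Big(\sqrt{U_0^2-\xi^2}+2S\xi\Big)^2\le U_0^2F(S)^2 .
\ee
The last step holds because $F(S)$ is the norm of the matrix $\left(\begin{smallmatrix}1&0\\2S&1\end{smallmatrix}\right)$.

We have found $\|G\|\le(1+C\delta_0)F(S)$ on $[\eta_0,\eta_1]$. For small $\ep_0$ this is stronger than what we supposed, so by continuity it holds at all times. This proves \reff{main}.

\subsection{Attainment of the bound}

Let $\kappa=0$ and let $v$ be a unit vector with $\cS v=s^2v$. The field $\Psi=s^{-1}\sum_je^{i\theta_j}R_j\sigma_jv$ has constant amplitudes, has unit norm, and solves $\Psi'=-i\cC\Psi$. We claim that the solution starting from $x_0v+y_0\Psi$, with $x_0^2+y_0^2=1$, is
\be
G=x_0v+(y_0+2Sx_0)\Psi+O\big(\ep_0(1+S)\big) \label{sol}
\ee
in norm, uniformly in time.

Call the explicit part $G_a$. The wave term of \reff{m} produces the source $-2i\ep\sum_j\cC\,T_je^{i\theta_j}G_a$ in Eq.\ \reff{G}. This is a finite sum of plane waves, which we decompose into eigenvectors of $\cC$. The resonant terms coming from $x_0v$ add up to $2sx_0\Psi$, which is balanced by the growth of $S$ in $G_a$. The resonant terms coming from $\Psi$ vanish by \reff{null}, and terms with zero wavevector are annihilated by the curl.

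The remaining terms have mismatches $\Delta$ in a fixed finite set of non-zero numbers. Dividing each by $i\Delta$ and summing gives a divergence-free correction $G_b=O(\ep(1+S))$. The field $G_a+G_b$ then solves Eq.\ \reff{G} except for the terms $\cC rG_a$ and $\cC mG_b$ and the derivatives of the amplitudes in $G_b$. By (i) and (ii), these have norm at most $C\ep\cH(1+S)$, whose time integral is at most $C\ep_0$. By \reff{main}, the exact propagator from any earlier time has norm at most $C(1+S)$. Duhamel's formula now gives \reff{sol}.

The maximum of $\|G_a\|$ over $(x_0,y_0)$ equals $F(S)$, and $1+S\le F(S)$. This completes the derivation of the main result.

\subsection{Comparison with second-order results}

Suppose that the waves carry no net flux. Then $\cS$ is real, and $v$ may be taken to be a homogeneous magnetic seed. For it, Eq.\ \reff{sol} gives
\be
A=\sqrt{1+4S^2}\;[1+O(\ep_0)] . \label{hom}
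\ee
The growing term is the familiar conversion of gravitational into electromagnetic waves \cite{Ge,MDB}. What is new is that it stays accurate when it far exceeds the seed, and that no seed or conductivity can give more than \reff{main}.

For isotropic waves in a radiation era, $S=N\sqrt{\Omega_{\rm GW}/2}$. Without currents there is thus no saturation, and the logarithmic law suggested in \cite{FD} holds to all orders. For example, $\Omega_{\rm GW}=0.02$ and $N=50$ give a maximal amplification of $5+\sqrt{26}\approx10$ as $\ep_0\to0$. In a dust era $\Omega_{\rm GW}\propto1/a$, and $S$ stays below $\sqrt{2\Omega_{\rm GW}(\eta_0)}$. In either case $x\le x(\eta_0)+C\delta_0$, so the gain does not reside in wavenumbers below $k\ep^{1/5}$.

A preceding super-horizon stage is covered by \reff{gron}. A real amplitude $f$ of a linear mode obeys $(a^2f')'=-k^2a^2f$. Hence $f'$ is a term of fixed sign, proportional to $a^{-2}$, plus a term bounded by $k^2(\eta-\eta_i)\max|f|$. It follows that
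\be
\int_{\eta_i}^{\eta_0}|f'|\,d\eta\le[2+k^2(\eta_0-\eta_i)^2]\max|f| .
\ee
At horizon entry $k(\eta_0-\eta_i)\le2$ for dust and radiation. For such modes with $\max|f|=O(\ep_0)$, this stage multiplies our upper bounds by $1+O(\ep_0)$, for any seed and any conductivity.

Equation \reff{old} belongs to the perfectly conducting limit. There $D=0$ and $B$ is constant, so the rescaled field strength changes by the factor $1+f-f_i$ at first order, where $f$ is the strain along the field. The initial condition $\dot\sigma=2H\sigma$ of \cite{B07}, with $f'=a\sigma$ and the wave equation, gives $-f_i=5(\sigma/H)_i(\cH_i/k)^2$. When $f$ has decayed this reproduces \reff{old}, with $5/(4\pi^2)$ in place of the rounded $1/10$. The boost in \reff{old} is thus the initial wave amplitude, in line with \cite{FD}. The bound $A\le1+C\ep_0$ shows that this order of magnitude cannot be exceeded when $\kappa\ge k$, whatever the seed.

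The scope of these results is set by the assumptions. Condition (ii) is imposed on the metric and is not derived from the nonlinear Einstein equations. It excludes larger distortions, such as fluid turbulence or a bulk anisotropy driven by an anisotropic wave stress. The medium is purely Ohmic, with unit refractive index, and the field does not react back on the waves or the fluid. We do not claim that the exponent $1/5$ is optimal, or that $C$ stays bounded as the number of waves tends to infinity.

\section{Summary}

Treating the gravito-magnetic interaction without truncation, we have established the following:

$\bullet$ Weak gravitational waves in an expanding Universe amplify any seed by at most $S+\sqrt{1+S^2}$, with a relative error $O(\ep_0^{1/5})$ that is uniform in time and in the conductivity;

$\bullet$ This factor is attained in the absence of currents, for every wave field of the form \reff{m};

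$\bullet$ Without currents, a homogeneous seed grows logarithmically in the radiation era and saturates in the dust era;

$\bullet$ Only the epochs with $\kappa<k\ep^{4/5}$ contribute to $S$, and for $\kappa\ge k$ the gain is at most of the order of the wave amplitude;

$\bullet$ A circularly polarized wave of constant amplitude is a dynamo at every finite positive conductivity, with the growth rate \reff{dyn}.

In conclusion, gravitational waves can make a magnetic field grow exponentially, but under conditions (i)--(iii) the expansion damps them before any such instability matters. The amplification that remains grows at most linearly with the number of e-folds.

\end{document}
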